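\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{boxedminipage}
\usepackage{algorithm}

\newcommand{\tw}{\mathbf{tw}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hitting Immersions and Large Bonds within an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy \maketitle

\begin{abstract}
Let $\cF$ be a finite family of graphs containing a planar subcubic graph. We
consider the problem of deleting as few edges as possible from a graph so that
no member of $\cF$ remains as an immersion. The approximation ratios known for
this problem depend on $\cF$, unless the input has bounded degree. We remove this
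dependence. For every fixed $\cF$ and $\eps>0$ we give a deterministic
polynomial-time $(5+\eps)$-approximation on arbitrary graphs, and a
$(4+\eps)$-approximation when the members of $\cF$ are connected. For every fixed
$c$, we also give a $(2+\eps)$-approximation for deleting edges until all bonds
have fewer than $c$ edges. Both results rest on one local search. For any target
class of bounded tree-width that satisfies mild closure and definability
conditions, it reaches the class by deleting $(2+\eps)\opt$ edges and
$\eps\cdot\opt$ vertices.

\vspace{0.25cm} \textbf{Keywords:} Edge deletion; approximation algorithm;
immersion; bond; tree-width; local search.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph $F$ is \emph{immersed} in a graph $G$ if the vertices of $F$ can be
placed on distinct vertices of $G$ so that the edges of $F$ become edge-disjoint
paths of $G$. A \emph{bond} is an inclusion-minimal nonempty edge cut. This paper
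is about destroying all immersions of given graphs, or all large bonds, by
deleting few edges. Both tasks are instances of the following problem, for a
fixed class of graphs $\cH$.

\begin{center}
\begin{boxedminipage}{.8\textwidth}
$\cH$-\textsc{Edge Deletion}

\begin{tabular}{ r l }
\textit{Input:} & A graph $G$, possibly with parallel edges.\\
\textit{Output:} & A set $Y\subseteq E(G)$ with $G-Y\in\cH$.\\
\textit{Objective:} & Minimize $|Y|$.
\end{tabular}
\end{boxedminipage}
\end{center}

The classes we study have tree-width at most some constant $\eta$. For them, a
constant-factor approximation follows from the randomized algorithm of
W{\l}odarczyk~\cite{Wlo25} for weighted vertex deletion, but that constant is at
least doubly exponential in $\eta$. Earlier, Bansal \emph{et al}.~\cite{BRU17}
had obtained the ratio $\cO(\log n\log\log n)$. The question is whether a single
constant can serve for all classes. For vertex deletion this is Open Question~15
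in the survey~\cite{FKLM20}.

For edge deletion, Gupta \emph{et al}.~\cite{GLLMW19} gave a
$(3+\eps)$-approximation whose running time is exponential in the maximum degree
of $G$. This leaves the question open on general graphs. We answer it for
immersions and for bonds. We do not answer it for all classes of bounded
tree-width; see Section~\ref{sec:concl}.

\subsection*{Immersions}
Let $\cF$ be a finite family of graphs, each with at least one edge. The problem
$\cF$-\textsc{Immersion Deletion} is $\cH$-\textsc{Edge Deletion} for the class
$\cH$ of graphs in which no member of $\cF$ is immersed. This class has bounded
tree-width when $\cF$ contains a planar subcubic graph. Under this assumption, and
for connected members, Giannopoulou \emph{et al}.~\cite{GPRTW21} gave a linear
kernel and an approximation algorithm whose ratio depends on $\cF$. The problem is
APX-hard already for $\cF=\{P_4,K_{1,3}\}$, where it asks for components with at
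most three vertices~\cite{GLLMW19}.

In Section~\ref{sec:immersions} we obtain the ratio $4+\eps$ for all these
families, and $5+\eps$ if disconnected members are allowed
(Theorem~\ref{thm:immersion}). To our knowledge these are the first constant
ratios on general graphs that do not depend on $\cF$. The same algorithm handles
the other target classes of this paper, such as the graphs of tree-width at most
$\eta$, provided that the \emph{input} excludes a fixed immersion. This is a
weaker requirement than bounded degree.

\subsection*{Bonds}
For $c\geq 2$, let $\cB_c$ be the class of graphs all of whose bonds have fewer
than $c$ edges. Thus $\cB_2$ consists of the forests and $\cB_3$ of the forests of
cacti. Edge deletion to $\cB_3$ is NP-hard~\cite{EC88}. After subdividing every
edge, the weighted vertex deletion algorithms of Fiorini \emph{et
al}.~\cite{FJP10} and of Kim \emph{et al}.~\cite{KLT21} give the ratio $9$ for
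$c=3$ and a ratio depending on $c$ in general. In Section~\ref{sec:local} we obtain
the ratio $2+\eps$ for every $c$ (Corollary~\ref{cor:bonds}). The same proof
applies to edge deletion to graphs of bounded cutwidth.

The main obstacle in both problems is that an optimal solution may leave vertices
of large degree. The remaining graph then has small vertex separators but need not
have small edge separators, and it is the latter that are used in~\cite{GLLMW19}.
We get around this by letting a local search delete vertices as well, at a high
price. A locally optimal solution deletes at most $(2+\eps)\opt$ edges and very
few vertices, whatever the value of $\eta$ (Theorem~\ref{thm:mixed}). For
immersions, these few vertices can be put back for $2\opt$ further edges and a
small surcharge. For bonds they need not be deleted at all.

The factor $2$ arises as for the expansion moves of Boykov \emph{et
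al}.~\cite{BVZ01}, and as in the local search for \textsc{Subset Edge Separator}
in~\cite{GLLMW19}. Analyzing local search through separators goes back to Chan and
Har-Peled~\cite{CH12} and to Mustafa and Ray~\cite{MR10}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Graphs}
Graphs are finite and loopless, and parallel edges are allowed. We write $n$ for
the total number of vertices and edges of the input graph. For $S\subseteq V(G)$,
let $E_G(S)$ be the set of edges with \emph{at least one} end in $S$. We omit the
subscript when it is the input graph. For $Y\subseteq E(G)$, let $V(Y)$ be the set
of ends of the edges in $Y$. A \emph{$1$-sum} of two graphs is obtained from their
disjoint union by identifying a vertex of one with a vertex of the other.

A graph is \emph{$(q,\lambda)$-separable} if among any $q+1$ of its vertices there
are two that can be separated by deleting at most $\lambda$ edges. Here $q$ and
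$\lambda$ are positive integers. This property passes to subgraphs.

\begin{lemma}
\label{lem:separate}
Let $H$ be $(q,\lambda)$-separable and let $N\subseteq V(H)$. There is a set
$D\subseteq E(H)$ with $|D|\leq\lambda|N|$ such that every component of $H-D$
contains at most $q$ vertices of $N$.
\end{lemma}
\begin{proof}
While some component contains $q+1$ vertices of $N$, separate two of them by
deleting at most $\lambda$ edges. Each step increases the number of components
that meet $N$, so there are at most $|N|$ steps.
\end{proof}

\subsection*{Tree-width}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag}
$B_t\subseteq V(G)$ for each node $t$, subject to two conditions. The ends of each
edge share a bag, and the nodes whose bags contain a given vertex form a nonempty
subtree. The \emph{tree-width} $\tw(G)$ is the least $\eta$ for which all bags can
have size at most $\eta+1$. By duplicating bags we may assume that $T$ is rooted
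and that each node has at most two children.

We use two classical results. In the second, MSO stands for monadic second-order
logic with quantification over vertices, edges, and sets of either.

\begin{theorem}[Robertson and Seymour~\cite{RS86}]
\label{thm:grid}
For every planar graph $F$, the graphs with no $F$-minor have bounded tree-width.
\end{theorem}

\begin{theorem}[\cite{ALS91,BPT92}, with~\cite{Bod96}]
\label{thm:mso}
Fix an integer $w$ and an MSO formula $\varphi(U_1,\dots,U_s)$ whose free
variables are sets of vertices or of edges. Given a graph $G$ with $\tw(G)\leq w$
and integer weights $a_1,\dots,a_s$ on its vertices and edges, one can find in
polynomial time a tuple that satisfies $\varphi$ and maximizes
$\sum_i\sum_{x\in U_i}a_i(x)$, if some tuple satisfies $\varphi$.
\end{theorem}

\subsection*{Target classes}
We call a class $\cH$ \emph{admissible} if
\begin{itemize}
\item[(i)] it contains $K_1$ and is closed under subgraphs and disjoint unions;
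\item[(ii)] its members have tree-width at most some constant, always denoted by
$\eta$; and
\item[(iii)] it is defined by an MSO sentence.
\end{itemize}
A \emph{solution} for $G$ is a set $Y\subseteq E(G)$ with $G-Y\in\cH$, and
$\opt(G)$ is the least size of a solution. Note that $E(G)$ is always a solution.

\begin{lemma}
\label{lem:classes}
\begin{itemize}
\item[(a)] Let $\cF$ be a finite family of connected graphs, each with at least one
edge, that contains a planar subcubic graph. The graphs with no immersion of a
member of $\cF$ form an admissible class.
\item[(b)] For $c\geq2$, the class $\cB_c$ is admissible and closed under
$1$-sums, and its members are $(1,c-1)$-separable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An immersion of a connected graph lies in one component, which gives~(i). A
graph with a subcubic minor $F$ contains a subdivision of $F$, and hence an
immersion of $F$. So (ii) follows from Theorem~\ref{thm:grid}. For~(iii), an
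immersion of $F$ is described by $|V(F)|$ distinct vertices and $|E(F)|$ disjoint
edge sets, each connecting the appropriate pair of vertices.

(b) A graph lies outside $\cB_c$ if and only if it has two disjoint connected
vertex sets $A,B$ joined by at least $c$ edges. Indeed, such sets can be grown
into a partition of their component into two connected sets. This gives (i)
and~(iii). It also shows that $\cB_c$ is defined by excluding as a minor the planar
graph with two vertices and $c$ edges, which gives~(ii).

Suppose that $A,B$ as above exist in a $1$-sum of $G_1$ and $G_2$. One of them,
say $B$, avoids the shared vertex, so we may assume that it lies in $G_1$ minus
that vertex. Then $A\cap V(G_1)$ is connected in $G_1$, and all edges between $A$
and $B$ belong to $G_1$. Hence $G_1\notin\cB_c$.

Finally, a smallest edge set separating two vertices of the same component is a
bond, so in a member of $\cB_c$ it has at most $c-1$ edges.
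\end{proof}

\section{A local search algorithm}
\label{sec:local}

Throughout this section $\cH$ is a fixed admissible class and $0<\eps\leq1$. A
\emph{mixed solution} for $G$ is a pair $(Y,Z)$ with $Y\subseteq E(G)$,
$Z\subseteq V(G)$ and $G-Y-Z\in\cH$. Given a positive integer $\mu$, called the
\emph{price}, the \emph{cost} of $(Y,Z)$ is $|Y|+\mu|Z|$.

\subsection*{Overview of the algorithm}
We repeatedly choose $k$ vertices, undo all deletions at these vertices, and
repair the result optimally. To analyze the outcome, we cut the graph left by an
optimal solution into regions that each contain few vertices touched by our own
solution. Copying the optimal solution on one region is a legal move. Summing over
the regions counts each edge of the optimal solution at most twice. The tree-width
affects only the total size of the boundaries of the regions, and this can be made
negligible by increasing $k$.

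\subsection*{The improvement rule}
Let $(Y,Z)$ be a mixed solution and let $A\subseteq V(G)$. An
\emph{$A$-modification} of $(Y,Z)$ is a mixed solution $(Y',Z')$ with
\[
Y\setminus E(A)\subseteq Y'\qquad\text{and}\qquad Z\setminus A\subseteq Z'.
\]
\begin{itemize}
\item[{\bf R}] If $(Y,Z)$ has an $A$-modification of smaller cost with
$|A|\leq k$, replace $(Y,Z)$ by it.
\end{itemize}
We say that $(Y,Z)$ is \emph{$k$-stable} if {\bf R} does not apply.

\begin{lemma}
\label{lem:stable}
For fixed $k$, given $G$ and $\mu$, one can find in polynomial time a $k$-stable
mixed solution of cost at most $|E(G)|$.
\end{lemma}
\begin{proof}
Start from $(E(G),\emptyset)$. The cost is an integer, so {\bf R} is applied at
most $|E(G)|$ times. To test the rule for a given set $A$, consider
\[
G_A:=G-(Y\setminus E(A))-(Z\setminus A).
\]
The graph $G_A-A$ is a subgraph of $G-Y-Z$, so $\tw(G_A)\leq\eta+k$. By
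Theorem~\ref{thm:mso} we can find a cheapest mixed solution for $G_A$. Adding
$Y\setminus E(A)$ and $Z\setminus A$ to it gives a cheapest $A$-modification.
\end{proof}

The regions come from the next lemma. It is a version of a standard argument on
tree decompositions; compare~\cite{FLMS12,GLLMW19}.

\begin{lemma}
\label{lem:regions}
Let $H$ be a graph with $\tw(H)\leq\eta$, let $W\subseteq V(H)$, and let $r$ be a
positive integer. There are a partition of $V(H)$ into possibly empty sets
$S_1,\dots,S_p$, and sets $N_1,\dots,N_p\subseteq V(H)$, such that
\begin{itemize}
\item[(i)] $|S_i\cap W|\leq 2r+\eta$ for every $i$;
\item[(ii)] every edge of $H$ with exactly one end in $S_i$ has an end in $N_i$;
and
\item[(iii)] $\sum_i|N_i|\leq 2(\eta+1)|W|/r$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a rooted tree decomposition $T$ of $H$ with bags of size at most $\eta+1$, in
which each node has at most two children. Assign each vertex to one node whose bag
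contains it.

We process the nodes from the leaves upwards and cut some edges of $T$. The
\emph{load} of a node $t$ is the number of vertices of $W$ assigned to $t$, plus
the loads of the children still attached to $t$. If $t$ is not the root and has
load at least $r$, we cut the edge from $t$ to its parent. Every load is then at
most $(\eta+1)+2(r-1)$, and at most $|W|/r$ edges are cut.

Let $T_1,\dots,T_p$ be the resulting subtrees, and let $S_i$ be the set of vertices
assigned to nodes of $T_i$. Let $N_i$ be the union of the sets $B_s\cap B_t$ over
the cut edges $st$ with one end in $T_i$. The bound on the loads gives~(i). Each
cut edge contributes at most $\eta+1$ vertices to each of two sets $N_i$, which
gives~(iii).

For~(ii), observe that a vertex occurring both in a bag of $T_i$ and in a bag
outside $T_i$ belongs to $N_i$. Let $uv$ be an edge with $u\in S_i$ and
$v\notin S_i$, and let $t$ be a node with $u,v\in B_t$. If $t$ lies in $T_i$ then
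$v\in N_i$, and otherwise $u\in N_i$.
\end{proof}

\subsection*{Deleting few vertices}
We first analyze the rule when the price is a constant.

\begin{theorem}
\label{thm:mixed}
Fix an admissible class $\cH$, a price $\mu$, and $0<\eps\leq1$. Given a graph $G$,
one can find in polynomial time a mixed solution $(Y,Z)$ with
\[
|Y|+\mu|Z|\leq(2+\eps)\,\opt(G).
\]
\end{theorem}
\begin{proof}
Put $r:=\lceil 12(\eta+1)\mu/\eps\rceil$ and $k:=2r+\eta$. Let $(Y,Z)$ be the
$k$-stable mixed solution given by Lemma~\ref{lem:stable}, and let $\gamma$ be its
cost. The set $W:=Z\cup V(Y)$ has size at most $2\gamma$. Let $X$ be an optimal
solution, and apply Lemma~\ref{lem:regions} to $H:=G-X$, $W$ and $r$. For each $i$
define
\[
Y_i:=(Y\setminus E(S_i))\cup(X\cap E(S_i)),\qquad
Z_i:=(Z\setminus S_i)\cup N_i .
\]

We claim that $(Y_i,Z_i)$ is a mixed solution. Every edge of $G-Y_i-Z_i$ with an
end in $S_i$ is an edge of $H$ with no end in $N_i$. By
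Lemma~\ref{lem:regions}(ii), both its ends lie in $S_i$. Hence $G-Y_i-Z_i$ is the
disjoint union of its part inside $S_i$, which is a subgraph of $H$, and its part
outside $S_i$, which is a subgraph of $G-Y-Z$. So it belongs to $\cH$.

Let $A:=S_i\cap W$, and note that $|A|\leq k$. By the definition of $W$ we have
$Y\setminus E(A)=Y\setminus E(S_i)$ and $Z\setminus A=Z\setminus S_i$. Thus
$(Y_i,Z_i)$ is an $A$-modification of $(Y,Z)$, and stability gives
\begin{equation}
\label{eq:region}
|Y\cap E(S_i)|+\mu|Z\cap S_i|\leq|X\cap E(S_i)|+\mu|N_i|.
\end{equation}

Every vertex lies in exactly one set $S_i$, and every edge lies in one or two of
the sets $E(S_i)$. Summing~\eqref{eq:region} over $i$, we obtain
\[
\gamma\leq 2|X|+\frac{2\mu(\eta+1)|W|}{r}\leq 2|X|+\frac{\eps}{3}\,\gamma .
\]
Since $(2+\eps)(1-\eps/3)\geq2$ for $\eps\leq1$, it follows that
$\gamma\leq(2+\eps)|X|$.
\end{proof}

With $\mu\geq3/\eps$, at most $\eps\cdot\opt(G)$ vertices are deleted. If $G$ has
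maximum degree at most a constant $\Delta$, we can take $\mu=\Delta$ and output
$Y\cup E(Z)$. For admissible classes this improves the ratio $3+\eps$
of~\cite{GLLMW19} to $2+\eps$.

\subsection*{Deleting no vertices}
We now make vertices too expensive to delete. For some classes the boundary of
each region can be reduced to a single vertex, and this vertex can simply stay.

\begin{theorem}
\label{thm:two}
Let $\cH$ be an admissible class and $\lambda$ a positive integer such that either
\begin{itemize}
\item[(a)] $\cH$ is closed under $1$-sums and its members are
$(1,\lambda)$-separable, or
\item[(b)] the members of $\cH$ have maximum degree at most $\lambda$.
\end{itemize}
Then, for every fixed $0<\eps\leq1$, the problem $\cH$-\textsc{Edge Deletion} has a
polynomial-time $(2+\eps)$-approximation on arbitrary graphs.
\end{theorem}
\begin{proof}
Put $r:=\lceil24(\eta+1)\lambda/\eps\rceil$ and $k:=2r+\eta$. Apply
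Lemma~\ref{lem:stable} with $\mu:=|E(G)|+1$. The result has cost less than $\mu$,
so it has the form $(Y,\emptyset)$, where $Y$ is a solution. We output $Y$.

Let $X$ be an optimal solution. Apply Lemma~\ref{lem:regions} to $H:=G-X$,
$W:=V(Y)$ and $r$, and let $N:=\bigcup_iN_i$. Then
\[
|N|\leq\frac{4(\eta+1)|Y|}{r}\leq\frac{\eps|Y|}{6\lambda}.
\]
In case~(a), let $D$ be given by Lemma~\ref{lem:separate} for $H$ and $N$, with
$q=1$. In case~(b), let $D:=E_H(N)$. Put $X':=X\cup D$ and $H':=G-X'$. In both
cases $|D|\leq\lambda|N|$, and no component of $H'$ contains two vertices of $N$.

Let $C$ be the vertex set of a component of $H'-N$. By
Lemma~\ref{lem:regions}(ii), $C$ lies in a single set $S_i$, so $|C\cap W|\leq k$.
All neighbors of $C$ in $H'$ belong to $N$. There is therefore at most one such
neighbor, and in case~(b) there is none. Define
\[
Y_C:=(Y\setminus E(C))\cup(X'\cap E(C)).
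\]
The graph $G-Y_C$ is the union of $(G-Y)-C$ and the subgraph of $H'$ induced by $C$
and its possible neighbor. Both graphs belong to $\cH$. They share at most one
vertex, and in case~(b) they are disjoint. Hence $G-Y_C\in\cH$. As in the previous
proof, $(Y_C,\emptyset)$ is a $(C\cap W)$-modification of $(Y,\emptyset)$, so
\begin{equation}
\label{eq:component}
|Y\cap E(C)|\leq|X'\cap E(C)|.
\end{equation}

Let $E_0$ be the set of edges of $G$ with both ends in $N$. Every edge outside
$E_0$ lies in one or two of the sets $E(C)$, and no edge of $E_0$ lies in any.
Summing~\eqref{eq:component} over $C$ gives
$|Y\setminus E_0|\leq2|X'\setminus E_0|$. Moreover $E_0\subseteq X'$, because the
vertices of $N$ lie in distinct components of $H'$. Therefore
\[
|Y|\leq2|X'|\leq2|X|+2\lambda|N|\leq2|X|+\frac{\eps}{3}|Y|,
\]
and so $|Y|\leq(2+\eps)|X|$.
\end{proof}

Together with Lemma~\ref{lem:classes}(b), case~(a) gives our result on bonds.

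\begin{corollary}
\label{cor:bonds}
For every fixed $c\geq2$ and $\eps>0$, the problem $\cB_c$-\textsc{Edge Deletion}
has a deterministic polynomial-time $(2+\eps)$-approximation.
\end{corollary}

Case~(b) applies, for instance, to the graphs of cutwidth at most $w$. They have
tree-width at most $w$ and maximum degree at most $2w$, and they are defined by
finitely many excluded immersions~\cite{RS10}.

\subsection*{Running time analysis}
Each application of {\bf R} takes $n^{\cO(k)}$ calls to Theorem~\ref{thm:mso}, and
there are at most $n$ applications. We have $k=\cO((\eta+1)\mu/\eps)$ in
Theorem~\ref{thm:mixed} and $k=\cO((\eta+1)\lambda/\eps)$ in
Theorem~\ref{thm:two}.

\section{An approximation algorithm for hitting immersions}
\label{sec:immersions}

Theorem~\ref{thm:two} does not cover immersions in general. For example, two
vertices joined by arbitrarily many parallel edges contain no immersion of a graph
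on three vertices. However, Section~\ref{sec:connected} shows that highly
edge-connected vertices can only occur in groups of bounded size. In
Section~\ref{sec:patching} we use this to put back the vertices deleted by
Theorem~\ref{thm:mixed}, and in Section~\ref{sec:final} we combine the two steps.

\subsection{Highly edge-connected sets}
\label{sec:connected}

The following observation is known~\cite{DMMS13,Wol15}. We include its short proof.

\begin{lemma}
\label{lem:immersion}
Let $F$ be a graph with $q$ vertices and $m\geq1$ edges. Every graph with no
immersion of $F$ is $(q,2m)$-separable.
\end{lemma}
\begin{proof}
Let $V(F)=\{1,\dots,q\}$. Suppose that $x_0,\dots,x_q$ are vertices of a graph $H$,
no two of which can be separated by deleting at most $2m$ edges. Add a new vertex
$s$, joined to $x_i$ by $\deg_F(i)$ parallel edges for each $i\geq1$.

Every edge cut separating $s$ from $x_0$ has at least $2m$ edges. Indeed, either it
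separates some $x_i$ from $x_0$, or it contains all $2m$ edges at $s$. By Menger's
theorem there are $2m$ edge-disjoint paths from $s$ to $x_0$. Removing $s$ leaves
edge-disjoint paths in $H$ ending at $x_0$, exactly $\deg_F(i)$ of which start at
$x_i$.

Give each edge $ij$ of $F$ one path starting at $x_i$ and one starting at $x_j$,
using every path once. The union of these two paths contains a path from $x_i$ to
$x_j$. Thus $F$ is immersed in $H$.
\end{proof}

\subsection{Patching}
\label{sec:patching}

The next lemma adapts the local search for \textsc{Subset Edge Separator}
from~\cite{GLLMW19}. The difference is that each new component is required to lie
in $\cH$, which saves a separate clean-up step.

\begin{lemma}
\label{lem:patch}
Fix an admissible class $\cH$ and a positive integer $q$. Given a graph $G$ and a
set $Z\subseteq V(G)$ with $\tw(G-Z)\leq\eta$, one can find in polynomial time a
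solution $Y$ with the following property. If $X$ is a solution and every component
of $G-X$ contains at most $q$ vertices of $Z$, then $|Y|\leq2|X|$.
\end{lemma}
\begin{proof}
We maintain a spanning subgraph $K\in\cH$ of $G$, which initially has no edges. A
\emph{patch} is a subgraph $P\in\cH$ of $G$ with $|V(P)\cap Z|\leq q$. Its
\emph{gain} is
\[
|E(P)|-|E_K(V(P))|.
\]
While some patch $P$ has positive gain, we replace $K$ by the disjoint union of
$K-V(P)$ and $P$. This is again a spanning subgraph of $G$ in $\cH$, and its number
of edges has increased by the gain. So there are at most $|E(G)|$ replacements.

To find a patch of maximum gain, try every set $A\subseteq Z$ with $|A|\leq q$. The
graph $G':=G-(Z\setminus A)$ has tree-width at most $\eta+q$. For $v\in V(G')$, let
$d(v)$ be the number of edges of $K$ from $v$ to $Z\setminus A$. Consider the
triples $(S,Q,B)$ such that $(S,Q)$ is a subgraph of $G'$ belonging to $\cH$ and
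$B=E_{G'}(S)$. These triples are defined by an MSO formula, and the gain of the
patch $(S,Q)$ equals
\[
|Q|-|B\cap E(K)|-\sum_{v\in S}d(v).
\]
Theorem~\ref{thm:mso} maximizes this quantity in polynomial time.

When no patch has positive gain, we output $Y:=E(G)\setminus E(K)$. Let $X$ be as in
the statement, and let $P_1,\dots,P_s$ be the components of $G-X$. Each of them is a
patch, so
\[
|E(G)|-|X|=\sum_i|E(P_i)|\leq\sum_i|E_K(V(P_i))|\leq|E(K)|+|X|.
\]
The last inequality holds because an edge that is counted twice joins two
components of $G-X$, and hence belongs to $X$. Rearranging gives $|Y|\leq2|X|$.
\end{proof}

\subsection{Final algorithm}
\label{sec:final}

Algorithm~\ref{alg:main} sets the price of a vertex equal to the extra cost of
putting it back.

\begin{algorithm}
\caption{\label{alg:main}Edge deletion for fixed $\cH$, $q$, $\lambda$ and $\eps$.}
\begin{itemize}
\item[] {\bf INPUT:} A graph $G$
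\item[] {\bf OUTPUT:} A solution for $G$
\item[1.] Compute a mixed solution $(Y_1,Z)$ by Theorem~\ref{thm:mixed}, with
$\mu=2\lambda$.
\item[2.] Compute a solution $Y_2$ for $G-Y_1$ by Lemma~\ref{lem:patch}, applied
with $Z$ and $q$.
\item[3.] Return $Y_1\cup Y_2$.
\end{itemize}
\end{algorithm}

\begin{theorem}
\label{thm:four}
Fix an admissible class $\cH$, positive integers $q$ and $\lambda$, and
$0<\eps\leq1$. Algorithm~\ref{alg:main} runs in polynomial time and returns a
solution $Y$. Moreover, $|Y|\leq(4+\eps)|X|$ for every solution $X$ such that $G-X$
is $(q,\lambda)$-separable.
\end{theorem}
\begin{proof}
Let $G_1:=G-Y_1$. Since $G_1-Z\in\cH$, Lemma~\ref{lem:patch} applies in Step~2, and
$Y_1\cup Y_2$ is a solution for $G$.

The graph $H:=G_1-X$ is a subgraph of $G-X$, so it belongs to $\cH$ and is
$(q,\lambda)$-separable. Let $D$ be given by Lemma~\ref{lem:separate} for $H$ and
$Z$. Then $(X\setminus Y_1)\cup D$ is a solution for $G_1$ that leaves at most $q$
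vertices of $Z$ in each component. By Lemma~\ref{lem:patch} we get
$|Y_2|\leq2|X|+2\lambda|Z|$. Now Theorem~\ref{thm:mixed} gives
\[
|Y_1|+|Y_2|\leq(|Y_1|+\mu|Z|)+2|X|\leq(2+\eps)\opt(G)+2|X|\leq(4+\eps)|X|.
\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:immersion}
Let $\cF$ be a finite family of graphs, each with at least one edge, that contains
a planar subcubic graph. For every fixed $\eps>0$, the problem
$\cF$-\textsc{Immersion Deletion} has a deterministic polynomial-time
$(5+\eps)$-approximation. If all members of $\cF$ are connected, the ratio is
$4+\eps$.
\end{theorem}
\begin{proof}
We may assume $\eps\leq1$. Suppose first that all members of $\cF$ are connected.
The target class is admissible by Lemma~\ref{lem:classes}(a). By
Lemma~\ref{lem:immersion}, all its members are $(q,\lambda)$-separable for some $q$
and $\lambda$ depending on $\cF$. So Theorem~\ref{thm:four} applies with $X$ an
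optimal solution.

In general, let $F\in\cF$ be planar and subcubic. Let $F'$ be a connected planar
subcubic graph containing a subdivision of $F$, such as a large wall, and let $X$ be
an optimal solution for $\cF$. Then $G-X$ has no immersion of $F'$. By the first
case we can find a set $Y$ with $|Y|\leq(4+\eps)|X|$ such that $G-Y$ has no
immersion of $F'$. In particular, $G-Y$ has bounded tree-width.

Excluding the members of $\cF$ as immersions is an MSO property, so
Theorem~\ref{thm:mso} finds an optimal solution $Y'$ for $\cF$ in $G-Y$. The set
$X\setminus Y$ is such a solution, so $|Y'|\leq|X|$. We return $Y\cup Y'$.
\end{proof}

Separability can also come from the input. If $G$ has no immersion of $F$, then by
Lemma~\ref{lem:immersion} every subgraph of $G$ is $(|V(F)|,2|E(F)|)$-separable.

\begin{corollary}
\label{cor:input}
Fix an admissible class $\cH$, a graph $F$ with at least one edge, and $\eps>0$. On
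graphs with no immersion of $F$, the problem $\cH$-\textsc{Edge Deletion} has a
deterministic polynomial-time $(4+\eps)$-approximation.
\end{corollary}

\section{Concluding remarks}
\label{sec:concl}

We have shown that excluding a planar subcubic immersion, or excluding large bonds,
leads to edge deletion problems that can be approximated within an absolute
constant on arbitrary graphs. Whether this holds for every admissible class, and in
particular for the graphs of tree-width at most $\eta$, remains open. It would
suffice to prove Theorem~\ref{thm:mixed}, with any absolute constant, when the price
$\mu$ is part of the input.

Theorem~\ref{thm:four} cannot give this directly, since graphs of small tree-width
need not be separable. A long path whose edges have large multiplicity is one
example. Simple outerplanar examples arise from a triangle by repeatedly attaching a
new triangle to every edge of the outer face.

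Our results are for unweighted graphs, and the degree of the polynomial in the
running time depends on $\cH$ and $\eps$. It would be interesting to allow weights,
and to reach a running time of the form $f(\cH,\eps)\cdot n^{\cO(1)}$, as is done
in~\cite{GLLMW19} for bounded degree. Finally, we do not know whether the ratio $4$
for immersions can be lowered to $2$, or whether $2$ is optimal for bonds as $c$
grows.

\end{document}
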